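\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\e{\epsilon}
\def\la{\lambda}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\fp{\mathfrak p}

\title{Heavy particles in cellular flows and the enhancement conjecture for the effective diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pavliotis and Stuart conjectured that, in a steady periodic incompressible flow, the effective diffusivity of a heavy particle is larger than that of a passive tracer, and in particular larger than the molecular diffusivity $\sigma^2/2$. We show that both assertions are false. For every Stokes number $\tau$ there are smooth planar flows whose effective diffusivity is exponentially small in $\sigma^{-2}$, and others for which it is exponentially large. For the Taylor--Green flow and $0<\tau\leq 1/2$ we prove instead that the effective diffusivity is asymptotic to $\pi^2(\sqrt{1+4\tau}-1)/(8\tau\log(1/\sigma))$ as $\sigma\to0$, whereas that of a tracer is of order $\sigma$. The proofs rest on an explicit Lyapunov function, which expresses the centrifugal effect at finite inertia.
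\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A massless particle, carried by a periodic incompressible flow and subject to molecular noise, spreads at least as fast as in a fluid at rest. The proof of this basic fact of homogenization theory uses the invariance of the Lebesgue measure. A particle with mass is pushed across the streamlines by the centrifugal force, and its invariant measure is not explicit. Whether the flow still enhances its diffusion is a question raised in~\cite{PS}. In this paper we answer it, and we compute the small noise asymptotics of the effective diffusivity in the standard cellular flow.

\medskip

\noindent{\em The model.} Given a periodic divergence free field $u$ on $\R^2$, a Stokes number $\tau>0$ and a noise intensity $\sigma>0$, the state $z=(x,v)$ of a heavy particle solves
\begin{equation}\label{system}
\left\{\begin{array}{l}
dx(t)=v(t)\,dt,\\[6pt]
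\tau\,dv(t)=\big(u(x(t))-v(t)\big)\,dt+\sigma\,dw(t),
\end{array}\right.
\end{equation}
where $w$ is a standard planar Brownian motion. When there is no mean drift, the effective diffusivity is the matrix
\begin{equation}\label{defK}
K(u,\tau,\sigma)=\lim_{t\to\infty}\frac1{2t}\,\E\big[(x(t)-x(0))\otimes(x(t)-x(0))\big].
\end{equation}
The main example is the Taylor--Green flow
\[
u^0(x)=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2),
\]
whose streamlines are the level curves of $\psi(x)=\sin x_1\sin x_2$.

\medskip

\noindent{\em Tracers and the enhancement conjecture.} For $\tau=0$, system \eqref{system} reduces to $dx=u(x)\,dt+\sigma\,dw$. If $u$ has zero mean, then
\begin{equation}\label{tracer}
\frac{\sigma^2}2\,I\leq K(u,0,\sigma)\leq\Big(\frac{\sigma^2}2+\frac{C_u}{\sigma^2}\Big)I,
\end{equation}
see~\cite{MK}. For cellular flows such as $u^0$, the matrix $K(u,0,\sigma)$ is of order $\sigma$~\cite{Ch,FP,Ko}. Pavliotis and Stuart~\cite[Section 4.3]{PS} left open the validity of the lower bound in \eqref{tracer} for $\tau>0$. Their simulations suggested the stronger inequality
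\begin{equation}\label{conj}
K(u,\tau,\sigma)\geq K(u,0,\sigma).
\end{equation}
Pavliotis, Stuart and Zygalakis~\cite{PSZ} record \eqref{conj} as a conjecture and give further numerical evidence for it. They also point out that no analytical result is available for the Taylor--Green flow when $\sigma\to0$ at fixed $\tau$.

\medskip

\noindent{\em Earlier results.} The homogenization theorem for \eqref{system} is due to Hairer and Pavliotis~\cite{HP}. Formal expansions of $K$ for small $\tau$ are given in~\cite{PS,MMM}. The work closest to ours is that of Renaud and Vanneste~\cite{RV}. Using matched asymptotics, they treat the Taylor--Green flow when $\tau$ and $\sigma^2$ vanish at comparable rates. They find enhancement for heavy particles, and depletion for particles lighter than the fluid, which obey a different equation. Their analysis does not cover a fixed $\tau$.

Without noise, the expulsion of weakly inertial heavy particles from vortices goes back to Maxey~\cite{Ma}. It was studied in cellular flows by slow manifold methods in~\cite{RJM}. For $\tau>1/4$ particles cross the separatrices of $u^0$, and for $\tau$ close to one simulations show ballistic and chaotic motions~\cite{Na}. It is also known that heavy particles can be captured by attractors in suitable incompressible flows~\cite{VM,SH}. The existence of one such attractor does not determine $K$, which depends on the dynamics in the whole phase space.

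The logarithmic time spent by a weakly perturbed orbit near a saddle was found by Kifer~\cite{Ki}. Its consequences for heteroclinic networks were developed by Stone and Holmes~\cite{StH} and by Bakhtin~\cite{Ba}. Homogenization on planar networks with elliptic noise is discussed in~\cite{BCP}. Here the noise is degenerate and the limit $t\to\infty$ is taken first, so we prove directly the local estimates that we need.

\medskip

\noindent{\em Main results.} Theorem~\ref{teo1} states that, for $0<\tau\leq1/2$,
\[
K(u^0,\tau,\sigma)\sim\frac{\pi^2\la}{4\log(1/\sigma)}\,I,\qquad \la=\frac{\sqrt{1+4\tau}-1}{2\tau},\qquad \sigma\to0.
\]
Thus \eqref{conj} holds by a wide margin for this flow at small noise. Theorem~\ref{teo2} shows that arbitrarily small smooth incompressible perturbations of $u^0$ can make $K$ smaller than $e^{-c/\sigma^2}$ in every direction, or larger than $e^{c/\sigma^2}$ in some direction. Hence conjecture \eqref{conj} is false, and neither of the bounds \eqref{tracer} extends to heavy particles.

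\medskip

\noindent{\em Strategy of proof.} The global step is Proposition~\ref{prop-G}, where we exhibit a function $G(x,v)$ that decreases along the noiseless motion. To first order in $\tau v$ it equals $\log\psi^2+\tau v\cdot\nabla\log\psi^2$. This correction is the integration by parts that produces the inertial drift in small mass limits; see~\cite{CFX}, where that drift is shown to make a cellular stream function monotone. The higher order terms in $G$ keep it finite when a particle crosses a separatrix. It follows that almost every orbit approaches the network of saddles and separatrices.

Near this network the particle travels along the edges of the lattice $\pi\mathbb Z^2$, and turns left or right at each vertex. We express $K$ through the increments of the harmonic coordinate of the process between returns to suitable cross sections, and we determine this coordinate on the sections by symmetry arguments. For $u^0$ each edge takes a time close to $\la^{-1}\log(1/\sigma)$, and the turns are asymptotically fair (Section~\ref{sec-limit}). In Section~\ref{sec-examples} we show that a small incompressible perturbation can prescribe each turn. The particle can then be made to circle around one cell, or to follow a staircase, for an exponentially long time.

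\section{Assumptions and main results}

\begin{Hypothesis}\label{hyp}
The field $u:\R^2\to\R^2$ is smooth, divergence free, $2\pi$-periodic in each variable, and satisfies $u(-x)=-u(x)$.
\end{Hypothesis}

We denote by $\P_z$ the law of the solution of \eqref{system} with $z(0)=z$. The following facts are known; see~\cite{MS}, \cite[Sections 3, 4 and Appendix A]{PS} and~\cite{HP}.

\begin{Theorem}\label{teo0}
Assume Hypothesis~\ref{hyp} and fix $\tau,\sigma>0$. The process $z(t)$, taken modulo periods, has a unique invariant probability measure $\mu$. There are $C,c>0$ such that
\[
\Big|\E_zf(z(t))-\int f\,d\mu\Big|\leq Ce^{-ct}(1+|v|^2)
\]
for every periodic Borel function $f$ with $|f|\leq1+|v|^2$. The function
\[
\phi(z):=\lim_{t\to\infty}\E_z\,x(t)
\]
is smooth, $\phi(z)-x$ is periodic and bounded by $C(1+|v|^2)$, and $\phi(z(t))$ is a martingale. The limit \eqref{defK} exists and
\[
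K_{ij}=\frac{\sigma^2}{2\tau^2}\int\nabla_v\phi_i\cdot\nabla_v\phi_j\,d\mu .
\]
\end{Theorem}

An isometry $\gamma$ of the plane acts on states by $\gamma(x,v)=(\gamma x,D\gamma\,v)$. If it preserves $u$, then
\begin{equation}\label{equiv}
\phi(\gamma z)=\gamma\phi(z).
\end{equation}
In particular, $K$ is a multiple of the identity if $u$ is invariant under a quarter turn.

\begin{Theorem}\label{teo1}
Let $0<\tau\leq1/2$ and let $\la=(\sqrt{1+4\tau}-1)/(2\tau)$. Then
\[
\lim_{\sigma\to0}\,\log(1/\sigma)\,K(u^0,\tau,\sigma)=\frac{\pi^2\la}{4}\,I.
\]
\end{Theorem}

\begin{Theorem}\label{teo2}
Let $0<\tau\leq1/2$. There are fields $u^1,u^2$ satisfying Hypothesis~\ref{hyp}, and $c,\delta_\star>0$, with the following property. For every $\delta\in(0,\delta_\star)$ there is $\sigma_\delta>0$ such that, for $0<\sigma<\sigma_\delta$,
\begin{equation}\label{small}
K(u^0+\delta u^1,\tau,\sigma)\leq e^{-c\,\delta^2/\sigma^2}\,I
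\end{equation}
and
\begin{equation}\label{large}
K_{11}(u^0+\delta u^2,\tau,\sigma)\geq e^{c\,\delta^2/\sigma^2}.
\end{equation}
\end{Theorem}

\begin{Remark}{\em
A change of the time unit gives $K(Au,\tau/A,\sqrt A\,\sigma)=A\,K(u,\tau,\sigma)$ for $A>0$. Hence Theorem~\ref{teo2} provides, for {\em every} $\tau>0$, flows with exponentially small and with exponentially large effective diffusivity.
}\hfill$\Box$\end{Remark}

\begin{Remark}{\em
In Theorem~\ref{teo1} the restriction $\tau\leq1/2$ comes from Proposition~\ref{prop-G}. The local analysis only needs the inequality $\la<\nu$ in \eqref{rates} below, which holds exactly when $\tau<3/4$. We do not determine the asymptotics of $K(u^0,\tau,\sigma)$ for $\tau>1/2$.
}\hfill$\Box$\end{Remark}

\section{Preliminaries for the proofs of Theorems \ref{teo1} and \ref{teo2}}

From now on $\tau\in(0,1/2]$ is fixed and $\sigma\leq1$. The constants $C,c>0$ do not depend on $\sigma$, and $\|\cdot\|_k$ is the norm of $L^k(\P_z)$.

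\subsection{A cycle formula}
By \eqref{system}, we have $d(x+\tau v)=u(x)\,dt+\sigma\,dw$ and
\begin{equation}\label{velocity}
|v(t)|\leq e^{-t/\tau}|v(0)|+\|u\|_\infty+\frac\sigma\tau\Big|\int_0^te^{-(t-s)/\tau}dw(s)\Big|.
\end{equation}
The last integral is bounded by $2\sup_{s\leq t}|w(s)|$. Hence, for every stopping time $S$ and $k\geq1$,
\begin{equation}\label{displacement}
\Big\|\sup_{t\leq S}|z(t)-z(0)|\Big\|_k\leq C_k\big(1+|v(0)|+\|S\|_k\big).
\end{equation}
In particular, optional stopping applies to $\phi(z(t))$ whenever $S$ has moments of all orders.

\begin{Lemma}\label{lem-cycle}
Let $\cR\subset\R^4$ be closed and periodic, with bounded velocities. For $s\geq1$, put
\begin{equation}\label{defS}
S=\inf\{t\geq s:\ z(t)\in\cR\},
\end{equation}
and assume $\sup_{z\in\cR}\|S\|_k<\infty$ for every $k$. Let $z(0)\in\cR$, let $0=S_0<S_1<\cdots$ be the iterates of $S$, and let $\Delta_j=\phi_1(z(S_{j+1}))-\phi_1(z(S_j))$. Then, almost surely,
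\begin{equation}\label{cycle}
2K_{11}=\lim_{n\to\infty}\frac1{S_n}\sum_{j<n}\Delta_j^2 .
\end{equation}
Moreover,
\begin{equation}\label{cycle2}
\frac{\inf_{\cR}\E_z\Delta_0^2}{\sup_{\cR}\E_zS}\leq2K_{11}\leq\frac{\sup_{\cR}\E_z\Delta_0^2}{\inf_{\cR}\E_zS}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $M(t)=\phi_1(z(t))$. By Theorem~\ref{teo0} and the ergodic theorem for Harris processes, $\langle M\rangle_t/t\to2K_{11}$ almost surely. The variables $\Delta_j^2-(\langle M\rangle_{S_{j+1}}-\langle M\rangle_{S_j})$ are martingale differences, bounded in $L^2$ by \eqref{displacement} and the Burkholder inequality. Their partial sums are therefore $o(n)$. Since $S_n\geq n$, we obtain \eqref{cycle}. The same strong law allows us to replace $\Delta_j^2$ and $S_{j+1}-S_j$ by their conditional expectations, which gives \eqref{cycle2}.
\end{proof}

\subsection{The noiseless system}
For $u=u^0$ and $\sigma=0$, the equilibria of \eqref{system} are the {\em saddles}, with $x\in\pi\mathbb Z^2$, and the {\em centers}, with $x\in(\pi/2,\pi/2)+\pi\mathbb Z^2$. The eigenvalues $\omega$ of the linearization solve $\tau\omega^2+\omega=\pm1$ at a saddle and $\tau\omega^2+\omega=\pm i$ at a center. Thus all equilibria are hyperbolic and unstable.

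For scalar $x$ and $v$, define
\[
F_\pm(x,v)=(\sin x\pm\tau v)^2+\tau^2v^2,\qquad
g(x,v)=\frac{1+\cos x}2\log F_++\frac{1-\cos x}2\log F_-,
\]
and set
\[
G(z)=g(x_1,v_1)+g(x_2,v_2).
\]
The difference $g-\log(\sin^2x+v^2)$ is bounded. Hence $G$ is continuous with values in $[-\infty,\infty)$, and it equals $-\infty$ exactly on the invariant planes $\{\sin x_i=0,\ v_i=0\}$. It is smooth elsewhere, and it vanishes at the centers.

\begin{Proposition}\label{prop-G}
For $u=u^0$ and $\sigma=0$, the function $G$ is nonincreasing along orbits. Every orbit either converges to a center or, modulo periods, has a saddle in its limit set. The second alternative holds if $G(z(0))<0$.
\end{Proposition}

\begin{proof}
{\em Step 1.} Each pair $(x,v)=(x_i,v_i)$ solves
\[
\dot x=v,\qquad\tau\dot v=-v-\frac{k}{2\tau}\sin x,
\]
with $k=k_1=-2\tau\cos x_2$ or $k=k_2=2\tau\cos x_1$, respectively. Notice that
\begin{equation}\label{cancel}
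|k_i|\leq1,\qquad k_1\cos x_1+k_2\cos x_2=0.
\end{equation}
In this proof we write $s=\sin x$, $c=\cos x$ and $D=2\tau\,d/dt$. For $s\neq0$ we put
\[
y=\frac{2\tau v}s,\qquad Q(y)=2+2y+y^2,\qquad J(y)=\frac{Q'(y)}{Q(y)}=1-\frac{y^2}{Q(y)},\qquad\ell(y)=\log\frac{Q(y)}{Q(-y)}.
\]
Then $F_\pm=s^2Q(\pm y)/2$, $Dx=sy$ and $Dy=-2y-2k-cy^2$. The last equation can be written as
\[
D(\pm y)=-Q(\pm y)+2(1\mp k)+(1\mp c)y^2,
\]
so that
\[
D\log F_\pm=2cy-2(1\pm y)+J(\pm y)\big[2(1\mp k)+(1\mp c)y^2\big].
\]
We multiply by $(1\pm c)/2$ and add. Since $Dc=-s^2y$ and $\ell'(y)=J(y)+J(-y)$, we get
\[
Dg=-2+(1+c)(1-k)J(y)+(1-c)(1+k)J(-y)-\frac{s^2}2\,y\big(\ell(y)-y\ell'(y)\big).
\]
As $(1+c)(1-k)+(1-c)(1+k)=2-2ck$, this is
\begin{equation}\label{identity}
Dg+2ck=-\frac{(1+c)(1-k)\,y^2}{Q(y)}-\frac{(1-c)(1+k)\,y^2}{Q(-y)}-\frac{s^2}2\,y\big(\ell(y)-y\ell'(y)\big).
\end{equation}
The function $\ell$ is odd and positive on $(0,\infty)$. Its derivative
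\[
\ell'(y)=\frac{4(2-y^2)}{4+y^4}
\]
is strictly decreasing on $[0,\sqrt2]$ and negative afterwards. Hence $y(\ell(y)-y\ell'(y))>0$ for $y\neq0$. By \eqref{identity} and continuity, $Dg+2ck\leq0$ wherever $g$ is finite, and the inequality is strict if $sv\neq0$. In view of \eqref{cancel}, we conclude that $DG\leq0$, and that $DG=0$ forces $v_i\sin x_i=0$ for $i=1,2$.

\medskip

{\em Step 2.} By \eqref{velocity}, the limit set of an orbit, modulo periods, is compact, connected and invariant. Suppose that $G$ is bounded below along the orbit. Then $G$ is finite and constant on the limit set. By Step 1, both $\cos x_i$ are constant along each orbit in this set. It therefore consists of equilibria at which $G$ is finite, and so it is a single center. In this case $G(z(0))\geq0$.

Otherwise the limit set lies in $\{G=-\infty\}$. On each of the planes which form this set, the motion is that of a damped pendulum, and every orbit converges to a saddle. Hence the limit set contains a saddle.
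\end{proof}

If $x\in\pi\mathbb Z^2$ and $|v|\leq3/2$, then $e^{G}=4\tau^4v_1^2v_2^2\leq(3/4)^4<e^{-1}$. Thus we can fix $r_0\in(0,1)$ such that
\begin{equation}\label{r0}
\operatorname{dist}(x,\pi\mathbb Z^2)\leq r_0,\quad|v|\leq3/2\quad\Longrightarrow\quad G(x,v)\leq-1.
\end{equation}

\subsection{Passage along an edge}
We orient the edges of the lattice $\pi\mathbb Z^2$ by $u^0$, and we call $e_0$ the edge from $(0,0)$ to $(\pi,0)$. The field $u^0$ is invariant under the reflections in the lines of the lattice and under $(x_1,x_2)\mapsto(x_2+\pi,x_1)$. Consequently, for each edge $e$, it is invariant under the orientation preserving isometry $\gamma_e$ which maps $e_0$ onto $e$. A horizontal edge is followed by two vertical ones, and conversely.

The equation $\tau\ddot y+\dot y=y$ has exponents $\la$ and $\la'=-\la-1/\tau$. Let $-\nu$ be the largest real part of the exponents of $\tau\ddot y+\dot y=-y$. Then
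\begin{equation}\label{rates}
\nu=\operatorname{Re}\frac{1-\sqrt{1-4\tau}}{2\tau},\qquad\la<1\leq\nu<|\la'|.
\end{equation}
We fix $\e>0$ so small that
\[
\la_\pm:=\la\pm\e>0,\qquad\nu_-:=\nu-\e>\la_+,\qquad\text{and we put}\quad\rho:=\nu_-/\la_+>1.
\]

We write $\xi_i=(x_i,v_i)$, and we define linear forms $p,q$ on $\R^2$ by $\xi=p(\xi)(1,\la)+q(\xi)(1,\la')$. Let $|\cdot|_\star$ be a Euclidean norm in which the flow of $\tau\ddot y+\dot y=-y$ contracts at rate $\nu-\e/2$. The {\em boxes} are the images under the maps $\gamma_e$ of
\[
B=\{|p(\xi_1)|\leq r,\ |q(\xi_1)|\leq r,\ |\xi_2|_\star\leq r\}.
\]
There is one box around each saddle. The one at the end of $e_0$ is
\[
B'=\{|\xi_1-(\pi,0)|_\star\leq r,\ |p(\xi_2)|\leq r,\ |q(\xi_2)|\leq r\}.
\]
For $u=u^0$, the Jacobian of the drift of \eqref{system} in a box is $A+O(r^2)$, where $A$ is its value at the saddle. The constants in the symbols $O(r^2)$ and $O(r^3)$ depend only on $\tau$ and $\e$. The number $r>0$ is fixed, and any sufficiently small value will do.

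Let $X(t)$ be the solution of $\tau\ddot X+\dot X=\sin X$ which leaves $0$ to the right at $t=-\infty$. The energy $\tau\dot X^2/2+\cos X$ decreases strictly from the value $1$. Thus $X$ stays in $(0,2\pi)$, and $(X,\dot X)=(\pi,0)+O(e^{-\nu_-t})$ as $t\to+\infty$. The orbit $z^\star(t)$ with $\xi_1=(X,\dot X)$ and $\xi_2=0$ joins the two saddles of $e_0$. It leaves $B$ for the first time through the interior of the face $\{p(\xi_1)=r\}$, and we let this happen at $t=0$. For small $a$, we define the transversal sections
\[
\Sigma(a)=\{z:\ p(\xi_1)=r,\ |z-z^\star(0)|\leq a\},\qquad\Sigma_e(a)=\gamma_e\Sigma(a).
\]

\begin{Hypothesis}\label{hyp2}
The field $u$ satisfies Hypothesis~\ref{hyp}. The difference $u-u^0$ is supported within distance $r_0$ of $\pi\mathbb Z^2$, it vanishes near the projections of the boxes on the $x$-plane, and $\|u-u^0\|_{C^1}\leq\delta_0$.
\end{Hypothesis}

The constant $\delta_0\leq1/4$ will be fixed in Lemma~\ref{lem-access}. We say that the noise is {\em $\eta$-small} on a time interval $I$ if $\sigma|w(t)-w(s)|\leq\eta$ for all $s,t\in I$ with $|t-s|\leq1$. For a deterministic interval,
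\begin{equation}\label{noise}
\P(\text{the noise is not $\eta$-small on }I)\leq C(1+|I|)\,e^{-c\,\eta^2/\sigma^2}.
\end{equation}

\begin{Lemma}\label{lem-passage}
There are $t_0,C_0\geq1$ and $a_0>0$, independent of $u$, with the following property. Assume Hypothesis~\ref{hyp2}, let $\max\{\eta,\|u-u^0\|_\infty\}\leq a\leq a_0$ and $z(0)\in\Sigma(a)$, and put
\[
T=\inf\{t\geq0:\ |p(\xi_2(t))|=r\},\qquad\cS=\bigcup_e\Sigma_e(a_0).
\]
The following statements hold pathwise, as long as the noise is $\eta$-small.
\begin{enumerate}
\item[1.] We have $T>t_0$, $|z(t)-z^\star(t)|\leq C_0a$ on $[0,t_0]$, and $z(t)\in B'$ on $[t_0,T]$. Before time $T$, the path meets $\cS$ only in $\Sigma(a_0)$ and only at times $t<1$.
\item[2.] For $t\leq T$,
\begin{equation}\label{growth}
|\xi_1(t)-(\pi,0)|\leq C_0(e^{-\nu_-t}+\eta),\qquad|\xi_2(t)|\leq C_0\,a\,e^{\la_+t}.
\end{equation}
\item[3.] If $T<\infty$, then $z(T)\in\Sigma_e(C_0(a^\rho+\eta))$, where $e$ is one of the two edges that follow $e_0$.
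\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $t_0\geq1$ with $|(X,\dot X)(t_0)-(\pi,0)|_\star\leq r/4$. Gronwall's lemma gives $|z-z^\star|\leq Ca$ on $[0,t_0]$. While the path is in $B'$ we have $u=u^0$, and $y_1=x_1-\pi$ and $x_2$ solve
\begin{equation}\label{inbox}
\tau\ddot y_1+\dot y_1=-m_1y_1+\sigma\dot w_1,\qquad\tau\ddot x_2+\dot x_2=m_2x_2+\sigma\dot w_2 ,
\end{equation}
where
\[
m_1=\frac{\sin y_1}{y_1}\cos x_2=1+O(r^2),\qquad m_2=\frac{\sin x_2}{x_2}\cos y_1=1+O(r^2).
\]
We regard \eqref{inbox} as two linear equations. Their propagators are bounded by $e^{-\nu_-(t-s)}$ in the norm $|\cdot|_\star$, and by $e^{\la_+(t-s)}$ in the norm $(p^2+q^2)^{1/2}$, respectively. Integrating by parts on unit intervals, we see that the noise contributes at most $C\eta$ to the first solution and $C\eta e^{\la_+t}$ to the second. This proves \eqref{growth} up to the first exit from $B'$ after $t_0$. Up to the same time,
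\[
|\xi_1-(\pi,0)|_\star\leq r/4+Ca,\qquad|q(\xi_2)|\leq O(r^3)+Ca,
\]
because the drift of $q(\xi_2)$ is $\la'q(\xi_2)+O(r^3)$. If $a_0$ is small, the path can therefore reach the boundary of $B'$ only on the faces $|p(\xi_2)|=r$.

The arc $z^\star([0,t_0])$ contains none of the points $\gamma_ez^\star(0)$, except for $z^\star(0)$ at $t=0$. Moreover, $\cS$ does not meet $B'\cap\{|p(\xi_2)|<r\}$. For small $a_0$, this completes the proof of 1 and 2.

To prove 3, let $e$ be the edge determined by the sign of $p(\xi_2(T))$, and let $\zeta(t)=z(t)-\gamma_ez^\star(t-T)$. On $[t_0,T]$ both paths lie in the convex set $B'$. Hence
\[
d\zeta=A\zeta\,dt+dN,\qquad dN=O(r^2)\,\zeta\,dt+\sigma\tau^{-1}(0,dw).
\]
Let $\Pi^s$ and $\Pi^u$ be the stable and unstable projections of $A$. Since $\Pi^u\zeta(T)=0$, we have
\[
\zeta(t)=e^{A(t-t_0)}\Pi^s\zeta(t_0)+\int_{t_0}^te^{A(t-t')}\Pi^sdN(t')-\int_t^Te^{\la(t-t')}\Pi^udN(t').
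\]
Let $\Theta$ be the supremum of $|\zeta(t)|/(e^{-\nu_-(t-t_0)}+\eta)$ over $[t_0,T]$. As $|e^{At}\Pi^s|\leq Ce^{-(\nu-\e/2)t}$, the formula above gives $\Theta\leq C+O(r^2)\Theta$. Thus $|\zeta(T)|\leq C(e^{-\nu_-T}+\eta)$. Finally, \eqref{growth} at time $T$ yields
\begin{equation}\label{Tlower}
T\geq\la_+^{-1}\log(1/a)-C,
\end{equation}
so that $e^{-\nu_-T}\leq Ca^\rho$.
\end{proof}

By symmetry, the lemma applies to every edge. We call the piece of path that it describes a {\em passage}. We decrease $a_0$ so that $C_0a_0^{\rho-1}\leq1/4$. Then
\begin{equation}\label{halving}
C_0(a^\rho+\eta)\leq a/2\qquad\text{whenever}\quad4C_0\eta\leq a\leq a_0 .
\end{equation}
The next lemma bounds the duration of a passage from above.

\begin{Lemma}\label{lem-stay}
Under Hypothesis~\ref{hyp2}, for every $z\in B$ and $t\geq1$,
\[
\P_z\big(z(s)\in B\text{ for all }s\leq t\big)\leq C\sigma^{-1}e^{-\la_-t}.
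\]
The same bound holds for every box.
\end{Lemma}

\begin{proof}
The linear system $\dot\zeta=A\zeta+\tau^{-1}(0,f)$ is controllable. Choose $f$ supported in $[0,1]$, with unit $L^2$ norm, which steers it from $0$ to an unstable eigenvector at time $1$. Write $w(t)=\beta\int_0^tf+\tilde w(t)$, where $\beta$ is a standard Gaussian variable independent of $\tilde w$.

Fix $\tilde w$, and suppose that two values $\beta_1\neq\beta_2$ produce paths which stay in $B$ up to time $t$. Their difference, divided by $\sigma(\beta_1-\beta_2)$, solves
\[
\dot\zeta=(A+O(r^2))\zeta+\tau^{-1}(0,f),\qquad\zeta(0)=0.
\]
Write $\zeta=(\zeta_1,\zeta_2)$ according to the splitting $z=(\xi_1,\xi_2)$. For small $r$, at time $1$ we have $|p(\zeta_1)|\geq c$ and
\[
q(\zeta_1)^2+|\zeta_2|_\star^2\leq p(\zeta_1)^2.
\]
This cone is invariant after time $1$, and inside it $|p(\zeta_1)|$ grows at rate at least $\la_-$. Hence $|\beta_1-\beta_2|\leq C\sigma^{-1}e^{-\la_-t}$. Since $\beta$ has a bounded density, the lemma follows.
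\end{proof}

\subsection{Uniform bounds on return times}
We first show that the sections can be reached from everywhere with arbitrarily small action, in the sense of Freidlin and Wentzell~\cite{FW}.

\begin{Lemma}\label{lem-access}
One can choose $\delta_0\leq\min\{a_0,1/4\}$ so that the following holds. For every $u$ satisfying Hypothesis~\ref{hyp2} and every $\kappa>0$, there is $T_\kappa<\infty$ such that, for small $\sigma$,
\[
\inf_{z:\,|v|\leq3}\P_z\big(z(t)\in\cS\text{ for some }t\leq T_\kappa\big)\geq e^{-\kappa/\sigma^2}.
\]
\end{Lemma}

\begin{proof}
{\em Step 1. Almost every noiseless orbit crosses one of the sections $\Sigma_e(a_0/2)$.}
By hyperbolicity, there is a periodic open neighborhood $U$ of the saddles, independent of $u$, with the following property. An orbit starting in $U$ either converges to the saddle, or follows a branch of its unstable manifold and leaves the box through one of these sections.

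The set $\mathcal K=\{|v|\leq3/2,\ G\leq-1\}$ is compact modulo periods. By Proposition~\ref{prop-G}, for $u=u^0$ every orbit starting in $\mathcal K$ enters $U$. By compactness and Gronwall's lemma, this remains true under Hypothesis~\ref{hyp2} if $\delta_0$ is small.

Now take any orbit. Since $\|u\|_\infty\leq5/4$, it satisfies $|v|\leq3/2$ from some time on. If it then visits the support of $u-u^0$, it visits $\mathcal K$, by \eqref{r0}. If it does not, it is an orbit for the field $u^0$, and Proposition~\ref{prop-G} applies. In both cases it enters $U$ or converges to a center. The stable manifolds of saddles and centers have measure zero, and the claim follows.

\medskip

{\em Step 2.} Fix $z$. We modify its noiseless trajectory $x(t)$ on $[0,1]$ by adding a small combination of $t^2$ and $t^3$, with vector coefficients, so that the state at time $1$ belongs to the set of full measure of Step 1. Afterwards we follow the noiseless motion. The resulting path solves \eqref{system} with $\sigma w$ replaced by a function $f$, and we can ensure that $\int|\dot f|^2\leq\kappa$. It crosses some $\Sigma_e(a_0/2)$ transversally, before a time $T_z$.

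Hence there is $\theta>0$ such that every solution which starts near $z$ and satisfies $\sup_{t\leq T_z}|\sigma w-f|\leq\theta$ meets $\cS$ before $T_z$. By the Cameron--Martin formula, this event has probability at least
\[
e^{-\kappa/(2\sigma^2)}\,\P\Big(\sup_{t\leq T_z}|\sigma w|\leq\theta\Big).
\]
A finite covering of $\{|v|\leq3\}$, modulo periods, concludes the proof.
\end{proof}

In the next lemma $\cR$, $\eta$ and $s$ are allowed to depend on $\sigma$.

\begin{Lemma}\label{lem-return}
Assume Hypothesis~\ref{hyp2}. Let $\cR\subset\cS$ be closed and periodic, and let $\eta\geq\sigma^{1-\beta}$ for some fixed $\beta>0$. Suppose that, for small $\sigma$,
\begin{equation}\label{R}
\begin{array}{c}
\text{every path that starts in $\cS$ and makes $\lfloor1/\sigma\rfloor$ consecutive passages}\\
\text{under $\eta$-small noise visits $\cR$ in the meantime.}
\end{array}
\end{equation}
Let $S$ be given by \eqref{defS}, with $1\leq s\leq1/\sigma$. Then, for small $\sigma$, all moments of $S$ are bounded on $\cS$. Moreover, for every $k\geq1$ there is $\sigma_k>0$ such that
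\[
\sup_{z\in\cS}\|S\|_k\leq C_k\,\sigma^{-4},\qquad\sigma<\sigma_k.
\]
\end{Lemma}

\begin{proof}
{\em Step 1.} Let $H=\sigma^{-4}$. Let $\Omega_t$ be the event that, on $[0,t]$, the noise is $a_0/(4C_0)$-small and the path never stays in a box during an interval of length $\sigma^{-2}$. By \eqref{noise}, and by Lemma~\ref{lem-stay} applied at integer times, there is $c_0>0$ such that
\[
\P_z(\Omega_t^c)\leq t\,e^{-c_0/\sigma^2},\qquad t\geq1,
\]
for small $\sigma$. On $\Omega_t$, by \eqref{halving}, a path starting in $\cS$ is a succession of passages with endpoints in $\cS$, each of duration at most $t_0+\sigma^{-2}$. Each interval $[jH,(j+1)H]\subset[0,t]$ then contains more than $1/\sigma$ complete passages. The events that the noise is $\eta$-small on these intervals are independent, and each has probability at least $3/4$. Therefore \eqref{R} gives, for $z\in\cS$ and $(n+1)H\leq t$,
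\begin{equation}\label{windows}
\P_z\big(\Omega_t\cap\{\text{no visit to $\cR$ during }[H,(n+1)H]\}\big)\leq4^{-n}.
\end{equation}

\medskip

{\em Step 2.} Let $\mathcal N$ be the event that there is no visit to $\cR$ during $[H,3H]$, and let $\varpi=\frac12e^{-\kappa/\sigma^2}$. By Lemma~\ref{lem-access} and \eqref{windows} with $n=1$, we have $\P_z(\mathcal N)\leq1-\varpi$ whenever $|v|\leq3$. Put $W(z)=1+(|v|-2)_+$. By \eqref{velocity},
\[
\E_zW(z(3H))\leq1+e^{-3H/\tau}|v|+e^{-c/\sigma^2}.
\]
We consider separately the cases $|v|\leq3$ and $|v|>3$. For small $\kappa$, and then small $\sigma$, we find in both cases
\[
\E_z\big[W(z(3H));\mathcal N\big]\leq(1-\varpi/2)\,W(z).
\]
By the Markov property, $\P_z(S>3nH)\leq(1-\varpi/2)^nW(z)$. Hence all moments of $S$ are bounded on $\cS$, and $\|S\|_{2k}\leq C_kHe^{\kappa/\sigma^2}$ there.

\medskip

{\em Conclusion.} Take $t=e^{c_0/(2\sigma^2)}$. By \eqref{windows}, the event $\Omega_t\cap\{S\leq t\}$ contributes at most $C_kH^k$ to $\E_zS^k$, and its complement has probability at most $2e^{-c_0/(2\sigma^2)}$. We choose $\kappa<c_0/(4k)$ in Step 2 and apply the Cauchy--Schwarz inequality on the complement.
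\end{proof}

\section{Identification of the limit}\label{sec-limit}

In this section we prove Theorem~\ref{teo1}, so that $u=u^0$. We put $L=\log(1/\sigma)$. We choose $\alpha_1,\alpha_2$, and then $\beta>0$, such that
\begin{equation}\label{parameters}
\frac1{\nu_-}<\alpha_1<\alpha_2<\frac1{\la_+},\qquad2\beta<\min\{\e,\ 1-\la_+\alpha_2,\ \nu_-(\alpha_2-\alpha_1)\}.
\end{equation}
We set
\[
t_i=\alpha_iL,\qquad\eta=\sigma^{1-\beta},\qquad a=4C_0\eta,\qquad\cR=\bigcup_{e\text{ horizontal}}\Sigma_e(a),
\]
and we define $S$ by \eqref{defS} with $s=t_2$. For $z\in\cR$, we denote by $V(z)$ the abscissa of the terminal vertex of the corresponding edge.

Under $\eta$-small noise, by \eqref{halving}, the radius of the section is halved at each passage until it is at most $a$, and then it stays at most $a$. This takes at most $CL$ passages. Hence \eqref{R} holds, and Lemmas~\ref{lem-cycle} and~\ref{lem-return} apply. The maps $\gamma_e$ with $e$ horizontal are translations or half turns, so by \eqref{equiv} it is enough to consider $z\in\Sigma(a)$.

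\medskip

{\em Step 1.} Uniformly in $z\in\cR$, as $\sigma\to0$,
\begin{equation}\label{step1}
\frac{2(1-\beta)}{\la_+}-o(1)\leq\frac{\E_zS}L\leq\frac{2(1+\beta)}{\la_-}+o(1),\qquad\E_z|V(z(S))-V(z)|^2=\pi^2+o(1).
\end{equation}

Suppose that the noise is $\eta$-small on $[0,2L^2]$ and that each of the first two passages lasts at most $L^2$. By \eqref{noise} and Lemma~\ref{lem-stay}, the complementary event has probability smaller than any power of $\sigma$. By \eqref{Tlower}, each of these passages lasts at least $(1-\beta)L/\la_+-C$, which is larger than $t_2$. By Lemma~\ref{lem-passage}, the time $S$ is the end of the second passage. At this time the particle is on a horizontal edge issuing from the line $x_1=\pi$, so that $|V(z(S))-V(z)|=\pi$.

On the complementary event we use Lemma~\ref{lem-return}, \eqref{displacement} and the Cauchy--Schwarz inequality. This gives the first and the last assertion in \eqref{step1}, and also $\|S\|_2\leq CL^2$. By Lemma~\ref{lem-stay}, the probability that one of the two passages lasts more than $(1+\beta)L/\la_-$ is $O(\sigma^\beta)$. The upper bound for $\E_zS$ follows.

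\medskip

{\em Step 2.} Let $R$ be the reflection in the line $x_1=\pi$, and let $P$ be the law of $z(t_2)$ under $\P_z$, with $z\in\Sigma(a)$. For small $\sigma$,
\begin{equation}\label{step2}
\|P-R_*P\|_{\rm TV}\leq\sigma^{\beta/2}.
\end{equation}

By \eqref{growth} and \eqref{parameters}, outside an event of probability smaller than any power of $\sigma$, we have
\begin{equation}\label{region}
|\xi_1(t)-(\pi,0)|\leq C\sigma^{1-\beta},\qquad|\xi_2(t)|\leq C\sigma^\beta,\qquad t\in[t_1,t_2].
\end{equation}
In this region, $u^0(x)$ differs from the decoupled field $(\pi-x_1,\sin x_2)$ by at most $C\sigma^{1+\beta}$. We replace $u^0$ by this field on $[t_1,t_2]$. By Girsanov's theorem, the laws of the two processes, stopped on leaving the region \eqref{region}, have relative entropy at most $C\sigma^{2\beta}L$. By Pinsker's inequality, the replacement changes $P$ by $O(\sigma^\beta\sqrt L)$ in total variation.

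For the decoupled process, we condition on a value of $z(t_1)$ satisfying \eqref{region}. The vector $\xi_1(t_2)-(\pi,0)$ is then Gaussian and independent of $\xi_2(t_2)$. Its covariance is at least $c\,\sigma^2I$, and its mean is bounded by
\[
C\sigma^{1-\beta}e^{-\nu_-(t_2-t_1)}\leq C\sigma^{1+\beta}.
\]
A change of sign modifies its law by $O(\sigma^\beta)$ in total variation, and \eqref{step2} follows.

\medskip

{\em Step 3.} We have
\begin{equation}\label{step3}
m:=\sup_{\cR}|\phi_1-V|\longrightarrow0\qquad\text{as }\sigma\to0.
\end{equation}

For each $\sigma$, the number $m$ is finite by Theorem~\ref{teo0}. By \eqref{equiv}, the function $f=\phi_1-\pi$ is odd under $R$. Hence, for $z\in\Sigma(a)$,
\[
|f(z)|=\Big|\int f\,dP\Big|=\frac12\Big|\int f\,d(P-R_*P)\Big|\leq C\,\|f(z(t_2))\|_2\,\|P-R_*P\|_{\rm TV}^{1/2}.
\]
Since $f(z(t))$ is a martingale and $S\geq t_2$, Step 1 gives
\[
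\|f(z(t_2))\|_2\leq\|f(z(S))\|_2\leq m+C.
\]
Thus $m\leq C\sigma^{\beta/4}(m+C)$, which proves \eqref{step3}.

\medskip

{\em Conclusion.} By \eqref{step1} and \eqref{step3}, $\E_z\Delta_0^2\to\pi^2$ uniformly on $\cR$. Therefore \eqref{cycle2} yields
\[
\frac{\pi^2\la_-}{4(1+\beta)}\leq\liminf_{\sigma\to0}LK_{11}\leq\limsup_{\sigma\to0}LK_{11}\leq\frac{\pi^2\la_+}{4(1-\beta)}.
\]
Here $\beta<\e$, and $\e$ is arbitrarily small. Since $u^0$ is invariant under a quarter turn, $K=K_{11}I$. This proves Theorem~\ref{teo1}.\hfill$\Box$

\section{Examples of exponential depletion and enhancement}\label{sec-examples}

In this section we prove Theorem~\ref{teo2}. Constants without a subscript $\delta$ do not depend on $\delta$. We first take $\delta$ small, and then $\sigma$ small depending on $\delta$.

\subsection{Prescribing the turns}
Since the energy of $X$ decreases strictly, we can choose an open interval $I$, with $\bar I\subset(0,r_0/2)$, so close to $0$ that $X$ crosses $\bar I$ exactly once, with $\dot X>0$, and never meets $2\pi-\bar I$. An incompressible perturbation localized on an edge has zero total flux across it. The next lemma shows that it can nevertheless deflect a heavy particle to one side.

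\begin{Lemma}\label{lem-bump}
There is $h\in C_c^\infty(I)$ such that the solution of
\begin{equation}\label{variational}
\tau\ddot y+\dot y+\cos X(t)\,y=h'(X(t))
\end{equation}
which vanishes near $t=-\infty$ satisfies $e^{-\la t}(y,\dot y)\to\alpha\,(1,\la)$ as $t\to+\infty$, for some $\alpha>0$.
\end{Lemma}

\begin{proof}
The function $1+\cos X$ is integrable at $+\infty$. By Levinson's theorem, the homogeneous equation has solutions $y_\pm$ such that
\[
e^{-\la t}(y_+,\dot y_+)\to(1,\la),\qquad e^{-\la't}(y_-,\dot y_-)\to(1,\la').
\]
For large $t$ we have $y=\alpha y_++\alpha'y_-$. Put $\vartheta(t)=e^{t/\tau}y_-(t)$. The derivative of $\tau e^{t/\tau}(y_-\dot y-\dot y_-y)$ is $\vartheta\,h'(X)$. Thus $\alpha$ is given by the Melnikov integral
\[
\tau(\la-\la')\,\alpha=\int_\R\vartheta(t)\,h'(X(t))\,dt.
\]
If this vanished for every $h\in C_c^\infty(I)$, the ratio $\vartheta/\dot X$ would be constant while $X\in I$. By analyticity, $\vartheta$ would be a multiple of $\dot X$ on $\R$. This is impossible, because $\vartheta(t)\sim e^{-\la t}$, whereas $\dot X(t)=O(e^{-\nu_-t})$ and $\nu_->\la$. Hence $\alpha\neq0$ for some $h$, and we change the sign of $h$ if necessary.
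\end{proof}

Let $\chi$ be an even smooth cutoff, equal to $1$ near $0$ and supported in $\{|x_2|<\frac12\inf I\}$. The field
\[
b(x)=\big(-h(x_1)\chi'(x_2),\ h'(x_1)\chi(x_2)\big)
\]
is divergence free, and equals $(0,h'(x_1))$ near the line $x_2=0$. Let $b_e=(\gamma_e)_*b$, and define
\[
u^1=\sum_eb_e,\qquad u^2=\sum_{e\text{ horizontal}}b_e-\sum_{e\text{ vertical}}b_e.
\]
Both fields are invariant under the maps $\gamma_e$ with $e$ horizontal, and so they satisfy Hypothesis~\ref{hyp}. The field $u^1$ is invariant under all the $\gamma_e$. We multiply $h$ by a positive constant so that $\|u^i\|_{C^1}\leq1$. The choice of $h$ does not involve $r$, and we now take $r$ so small that the boxes project away from the supports of the $b_e$. Then $u=u^0+\delta u^i$ satisfies Hypothesis~\ref{hyp2} for $\delta\leq\delta_0$.

\begin{Lemma}\label{lem-turn}
There is $\theta\in(0,1)$ such that the following holds for small $\delta$. Under $\theta\delta$-small noise, a passage starting in $\Sigma_e(\theta\delta)$ lasts at most $C\log(1/\delta)$. It ends with a left turn if $b_e$ appears in $u^i$ with the sign $+$, and with a right turn otherwise.
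\end{Lemma}

\begin{proof}
By symmetry we may assume that $e=e_0$ and that the sign is $+$. The orbit $z^\star$ stays away from the supports of the other fields $b_{e'}$. Let $y$ be as in Lemma~\ref{lem-bump}; it vanishes for $t\leq0$. Fix $t_\star\geq t_0$ such that $p(y,\dot y)\geq|q(y,\dot y)|+2$ at time $t_\star$.

On $[0,t_\star]$ we have $|z-z^\star|\leq C\delta$. Thus $x_2/\delta$ solves \eqref{variational}, up to a force $O(\delta)$ and a $\theta$-small noise, with initial data $O(\theta)$. Consequently
\[
|\xi_2(t_\star)-\delta\,(y,\dot y)(t_\star)|\leq C(\theta+\delta)\,\delta.
\]
Write $p(t)$ and $q(t)$ for $p(\xi_2(t))$ and $q(\xi_2(t))$. For small $\theta$ and $\delta$, we have $T>t_\star$, and the inequality
\begin{equation}\label{cone}
p(t)\geq\max\{\delta,|q(t)|\}
\end{equation}
holds at $t=t_\star$. If it holds at a time $t\geq t_\star$, then \eqref{inbox} gives, for $0\leq s\leq\min\{1,T-t\}$,
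\[
|p(t+s)-e^{\la s}p(t)|+|q(t+s)-e^{\la's}q(t)|\leq\big(O(r^2)+C\theta\big)\,p(t).
\]
For small $r$ and $\theta$, it follows that $p$ stays positive on this interval. If $t+1\leq T$, it also follows that \eqref{cone} holds at $t+1$ and that $p(t+1)\geq e^{\la/2}p(t)$. Hence $T\leq C\log(1/\delta)$ and $p(T)=+r$, which is a left turn.
\end{proof}

\subsection{Two probability estimates}
We fix $\rho'\in(1,\rho)$ and set
\[
\cR=\bigcup_{e\text{ horizontal}}\Sigma_e(\delta^{\rho'}).
\]
Under $\delta^\rho$-small noise, by \eqref{halving}, the radius of the section becomes at most $\delta$ after $C\log(1/\delta)$ passages. From the next passage on, it is at most $2C_0\delta^\rho\leq\delta^{\rho'}$. Hence \eqref{R} holds, and Lemmas~\ref{lem-cycle} and~\ref{lem-return} apply to the times $S$ in \eqref{defS}, for $1\leq s\leq1/\sigma$.

Let $\eta_1=\theta\delta/(2C_0)$. For small $\delta$ we have $C_0(\delta^\rho+\eta_1)\leq\theta\delta$ and $\delta^{\rho'}\leq\theta\delta$. By Lemmas~\ref{lem-passage} and~\ref{lem-turn}, a path starting in $\cR$ makes the prescribed turns as long as the noise is $\eta_1$-small. Let $\mathcal D$ be the event that the noise is not $\eta_1$-small on $[0,S]$. The event $\{S\geq j\}$ is independent of the increments of $w$ on $[j,j+2]$. Summing over $j$ and using \eqref{noise}, we get
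\[
\P_z(\mathcal D)\leq C(1+\E_zS)\,e^{-c\,\eta_1^2/\sigma^2}.
\]
Together with Lemma~\ref{lem-return} and \eqref{displacement}, this shows that, for some $c_1>0$ independent of $\delta$,
\begin{equation}\label{bad}
\sup_{z\in\cR}\E_z\big[1+|x(S)-x(0)|^2;\ \mathcal D\big]\leq\fp:=e^{-c_1\delta^2/\sigma^2}.
\end{equation}

The second estimate shows that the position inside a section is forgotten much sooner than a wrong turn occurs. We call {\em overlap} of two probability measures the total mass of their minimum. It is concave in each measure, and it does not decrease when the same Markov kernel is applied to both.

\begin{Lemma}\label{lem-overlap}
For all $z,z'\in\R^4$, the laws of $z(1)$ under $\P_z$ and $\P_{z'}$ have overlap at least $\frac12\exp(-C|z-z'|^2/\sigma^2)$.
\end{Lemma}

\begin{proof}
Let $f$ be the cubic polynomial with $(f,\dot f)(0)=z'-z$ and $(f,\dot f)(1)=0$. If $x(t)$ starts from $z$, then $x+f$ starts from $z'$ and has the same state at time $1$. It solves \eqref{system} with the additional force
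\[
\tau\ddot f+\dot f+u(x)-u(x+f),
\]
which is bounded by $C|z-z'|$. By Girsanov's theorem, the relative entropy $\mathcal H$ of the two laws is at most $C|z-z'|^2/\sigma^2$. By the Bretagnolle--Huber inequality~\cite{BH}, their overlap is at least $\frac12e^{-\mathcal H}$.
\end{proof}

If $|z-z'|\leq3\delta^{\rho'}$, the overlap is thus at least $2\omega$, where $\omega=\frac14\exp(-C\delta^{2\rho'}/\sigma^2)$. Since $\rho'>1$, for small $\delta$, and then small $\sigma$, we have
\begin{equation}\label{omega}
\omega\geq\fp^{1/2}.
\end{equation}

\subsection{Exponential depletion}
Let $u=u^0+\delta u^1$. All prescribed turns are to the left, so the particle circles around the cell which lies to the left of its edge. For $z\in\cR$, let $V_c(z)$ be the abscissa of the center of this cell. Outside $\mathcal D$ we have $V_c(z(S))=V_c(z)$. Put
\[
f=\phi_1-V_c,\qquad m=\sup_\cR|f|<\infty.
\]
By optional stopping and \eqref{bad}, for every $s\in[1,1/\sigma]$,
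\begin{equation}\label{almost}
|f(z)-\E_zf(z(S))|\leq C\fp,\qquad z\in\cR.
\end{equation}

Let $z\in\Sigma(\delta^{\rho'})$, and let $R$ be the half turn about $(\pi/2,\pi/2)$. By \eqref{equiv}, $f(Rz)=-f(z)$. After two passages, at a time $t_z\leq C_\delta$, the noiseless orbit of $z$ belongs to $R\,\Sigma(\delta^{\rho'})$. Hence, for small $\sigma$,
\[
\P_z\big(|z(t_z)-Rz|\leq3\delta^{\rho'}\big)\geq1/2.
\]
By Lemma~\ref{lem-overlap}, the law of $z(t_z+1)$ under $\P_z$ and the law of $z(1)$ under $\P_{Rz}$ have overlap at least $\omega$. The same is then true for the laws of the states at the subsequent visit to $\cR$. We apply \eqref{almost} at $z$ with $s=t_z+1$, and at $Rz$ with $s=1$. This gives
\[
2|f(z)|=|f(z)-f(Rz)|\leq2(1-\omega)\,m+C\fp .
\]
By symmetry this holds on all of $\cR$. Thus, by \eqref{omega}, $m\leq C\fp/\omega\leq C\fp^{1/2}$.

We now take $s=1$. By \eqref{bad}, $\E_z\Delta_0^2\leq C(m^2+\fp)\leq C\fp$ on $\cR$. Since $S\geq1$, \eqref{cycle2} gives $K_{11}\leq C\fp$. The field $u$ is invariant under a quarter turn, so $K=K_{11}I$, and \eqref{small} follows.

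\subsection{Exponential enhancement}
Let $u=u^0+\delta u^2$ and $s=1$. The prescribed itineraries are now staircases: east, north, east, and so on, or west, south, west, and so on. For $z\in\cR$, let $\iota(z)=1$ if the edge points east and $\iota(z)=-1$ if it points west. Let $V(z)$ be again the abscissa of the terminal vertex, and put
\[
f=\iota\,(\phi_1-V),\qquad m=\sup_\cR|f|<\infty.
\]
By \eqref{equiv}, $f$ is invariant under the maps $\gamma_e$ with $e$ horizontal.

For a cycle from $z$ to $z'=z(S)$, let $Y=\iota(z)(V(z')-V(z))$, and let $N$ be the indicator of the event $\{\iota(z')\neq\iota(z)\}$. Then
\begin{equation}\label{decomposition}
\iota(z)\,\Delta_0=Y+f(z')-f(z)-2Nf(z'),\qquad\E_z\Delta_0=0.
\end{equation}
Outside $\mathcal D$ we have $N=0$ and $Y\geq\pi$. Thus \eqref{bad}, \eqref{displacement} and Lemma~\ref{lem-return} give
\[
\E_zN\leq\fp,\qquad\E_zY\geq3,\qquad\|Y\|_2\leq C\sigma^{-4}.
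\]

Taking expectations in \eqref{decomposition}, we find $f(z)\geq3+\inf f-2\fp m$ for every $z\in\cR$. Hence
\begin{equation}\label{mlarge}
\fp\,m\geq1.
\end{equation}
Next we compare the expectations of \eqref{decomposition} at two points of $\Sigma(\delta^{\rho'})$. By Lemma~\ref{lem-overlap},
\[
\operatorname{osc}f\leq(1-\omega)\operatorname{osc}f+C\sigma^{-4}+4\fp m.
\]
In view of \eqref{omega} and \eqref{mlarge}, we obtain $\operatorname{osc}f\leq C\sigma^{-4}\fp^{1/2}m\leq m/2$. So $f$ has constant sign and $|f|\geq m/2$. When $N=1$, \eqref{decomposition} then gives $|\Delta_0|\geq m-|Y|$. In all cases,
\begin{equation}\label{jump}
\Delta_0^2\geq\frac{m^2}2\,N-Y^2.
\end{equation}

Finally, let $Y_j$ and $N_j$ be the corresponding variables for the successive cycles, and sum \eqref{decomposition} over $n$ cycles. The left hand side is a martingale, and it is almost surely $o(n)$. The terms $f(z')-f(z)$ telescope, and $\sum_{j<n}Y_j\geq3n-o(n)$ by the strong law for martingales. Therefore $2m\sum_{j<n}N_j\geq3n-o(n)$. By \eqref{jump} and the same strong law,
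\[
\liminf_{n\to\infty}\frac1n\sum_{j<n}\Delta_j^2\geq\frac34\,m-C\sigma^{-8},\qquad\limsup_{n\to\infty}\frac{S_n}n\leq C\sigma^{-4}.
\]
Now \eqref{cycle} and \eqref{mlarge} yield $K_{11}\geq c\,\sigma^4\fp^{-1}$ for small $\sigma$. This proves \eqref{large} and completes the proof of Theorem~\ref{teo2}.\hfill$\Box$

\end{document}
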